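\documentclass[pra,nofootinbib,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm,braket}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\risk}{\mathcal{R}}

\begin{document}

\title{Sensing arbitrary rotations at the quantum limit with a fixed mode sorter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one spin-$J$ probe state and one fixed measurement basis suffice to estimate a completely unknown rotation at the quantum Cram\'er-Rao bound. For large integer $J$, the ratio of the worst-case error to the bound tends to one once the number of shots is large compared with $\ln J$. The number of shots has to grow: no bounded number of separate, preset measurements can beat shot noise by a power of $J$. If identical pure probes are measured jointly instead, five copies are necessary and sufficient for Heisenberg scaling.
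\end{abstract}

\maketitle

\section{Introduction}

Gyroscopy, polarimetry, vector magnetometry and the alignment of distant laboratories all come down to finding a rotation. With $\nu$ copies of a spin-$J$ probe, the quantum Cram\'er-Rao bound (QCRB) on the mean squared angular error is
\begin{equation}
\risk_{\mathrm{CR}}=\frac{9}{4\nu J(J+1)} .
\label{eq:CR}
\end{equation}
The probes whose quantum Fisher information reaches this value are the second-order unpolarized states, or Kings of Quantumness~\cite{Kolenderski,GoldbergJames,Goldberg21}. Eriksson \emph{et al.}~\cite{Eriksson} prepared the Kings with $J=2$ and $3$, rotated them with a multiplane light converter, and read them out with five coherent-state projections. Their uncertainties on the axis exceed the quantum limit by factors between $2$ and $2.5$, and they anticipate a large quantum advantage at higher $J$.

Much is known about the local problem. Miyazaki and Matsumoto showed that real rank-one measurements extract all the quantum Fisher information from real families of pure states~\cite{Miyazaki,Wang}. Random spin states typically have Heisenberg-scaling Fisher information~\cite{Oszmaniec}. Bell-state analysis~\cite{Bao} and echoes of scrambled probes~\cite{Bringewatt} have recently been proposed for sensing small rotations about an unknown axis. Fisher information, however, does not determine the error after finitely many shots when the rotation can be anything. For this global problem, the known Heisenberg-limited schemes for reference frames rely on further entanglement and on joint measurements~\cite{Chiribella04,Chiribella05}. The closest work is that of Chiribella, Chao, and Yang~\cite{CCY}. They entangle each spin maximally with an ancilla and measure all the pairs jointly, obtaining Heisenberg scaling from four pairs and the value~\eqref{eq:CR} from many.

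Can a static apparatus, with no ancilla and no feedback, reach~\eqref{eq:CR} over the whole group, and how many shots does it need? We prove the following for the worst-case error $\risk$.
\begin{enumerate}
\item For large integer $J$ there are a King and one orthonormal basis, that is, a fixed mode sorter, for which $\risk/\risk_{\mathrm{CR}}\to1$ as $J\to\infty$ and $\nu/\ln J\to\infty$. Coherent-state tests lose a factor of at least $2(J+1)$ in variance.
\item With a bounded number of independent shots and preset measurements, $\risk$ cannot fall faster than $J^{-1-\epsilon}$ for any $\epsilon>0$, whatever the probes and ancillas.
\item Five copies of a suitable pure spin-$J$ state, measured jointly, give $\risk=O(J^{-2})$. Four copies never do.
\end{enumerate}

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:est} derives the limits that apply to any estimator and to coherent-state readout. The scheme is built in Sec.~\ref{sec:scheme}, the three results are stated precisely and proved in Sec.~\ref{sec:res}, and Sec.~\ref{sec:concl} lists what remains open.

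\section{Preliminaries about the rotation group}
\label{sec:prel}

We write $g=x_0+i\mathbf{x}\cdot\bm{\sigma}$, which identifies SU(2) with the sphere $S^3$, and integrate with the normalized Haar measure. The spin-$L$ representation $D^L$ acts on $\mathcal{H}_L$, with dimension $d_L=2L+1$ and character $\chi_L$. For $L=J$ we drop the label, so $d=2J+1$. The rotated probe is $\psi_g=D(g)\psi$.

Let $\omega(g)\in[0,\pi]$ be the rotation angle and $\Delta(g,h)=\omega(g^{-1}h)$ the angular deviation of two rotations. The cost of an error and the worst-case risk of an estimator $\widehat g$ are
\begin{equation}
c=4\sin^2(\omega/2)=4|\mathbf{x}|^2=3-\chi_1,\qquad
\risk=\sup_g\EE_g\,c(\widehat g^{-1}g).
\end{equation}
We have $c\le\omega^2$, with equality to leading order at small angles. Gradients refer to the invariant metric in which $\omega$ is arc length, so that
\begin{equation}
\nabla^2D^L=-L(L+1)D^L,\qquad \nabla^2c=6-2c,\qquad |\nabla c|^2\le4c .
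\label{eq:lap}
\end{equation}
The Fourier coefficients $F_L=\int F(g)D^L(g)^\dagger dg$ of a function satisfy
\begin{equation}
F=\sum_Ld_L\Tr(F_LD^L),\qquad \int|F|^2=\sum_Ld_L\|F_L\|_2^2 .
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and $\|\cdot\|$ will be the operator norm. The letters $C$ and $\gamma$ denote positive absolute constants that may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.

\section{Estimating an unknown rotation}
\label{sec:est}

Put $\Psi=\psi^{\otimes\nu}$ and $U_g=D(g)^{\otimes\nu}$. Any measurement on the $\nu$ copies can be replaced, without increasing $\risk$, by a covariant positive operator-valued measure (POVM) $U_{\widehat g}\,\Xi\,U_{\widehat g}^\dagger\,d\widehat g$~\cite{Holevo}. In terms of the vector-valued amplitude $f(g)=\Xi^{1/2}U_g\Psi$, the error has density $p=|f|^2$, and
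\begin{equation}
\risk=\int c|f|^2,\qquad
\Phi(h)\equiv\braket{\psi|D(h)|\psi}^{\nu}=\int\braket{f(g)|f(gh)}dg .
\label{eq:cov}
\end{equation}

The argument of van Trees~\cite{GillLevit} shows that~\eqref{eq:CR} is the right benchmark for biased estimators too. Let $\delta J_j$ be the components of the total spin minus their means. Then $|\nabla p|^2\le4p\sum_j|\Xi^{1/2}U_g\,\delta J_j\Psi|^2$, and the sum integrates to the total spin variance, which is at most $\nu J(J+1)$. By~\eqref{eq:lap}, $6-2\risk=-\int\nabla p\cdot\nabla c$. The Cauchy-Schwarz inequality gives $(3-\risk)^2\le4\nu J(J+1)\risk$, whence
\begin{equation}
\risk\ge\frac{9}{4\nu J(J+1)+6} .
\label{eq:vT}
\end{equation}

Two things keep the scheme of Ref.~\cite{Eriksson} from this limit. The first is symmetry. The tetrahedral and octahedral states are fixed, up to a phase, by $12$ and $24$ rotations, so their worst-case risk does not tend to zero with $\nu$.

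The second is the readout. Let $\ket{\mathbf n}$ and $\ket{\mathbf n'}$ be the eigenstates of $\mathbf J\cdot\mathbf n$ with eigenvalues $J$ and $J-1$, and let $Q$ and $Q'$ be their populations in $\psi_g$. With $\mathbf n$ along $z$, we have $\bra{\mathbf n}J_z=J\bra{\mathbf n}$ and $\bra{\mathbf n}J_x=i\bra{\mathbf n}J_y=\sqrt{J/2}\,\bra{\mathbf n'}$. This gives
\begin{equation}
|\nabla Q|^2=2J\,QQ' ,
\end{equation}
a pointwise form of a known identity for Husimi functions~\cite{Bodmann}. The Fisher matrix of a yes-no test of $\ket{\mathbf n}$ thus has trace $2JQ'/(1-Q)\le2J$. If each probe undergoes one such test, the total Fisher matrix obeys
\begin{equation}
\Tr\mathbf F^{-1}\ge\frac{9}{2\nu J}=2(J+1)\,\risk_{\mathrm{CR}},
\end{equation}
which is shot-noise scaling for every probe. Counting only detected photons does not help on average. With $S=\sum_kQ_k$ and $S'=\sum_kQ_k'$, the distribution $Q_k/S$ has $\Tr\mathbf F\le2JS'/S$. Averaged over rotations with the detection rate $S$ as weight, this bound is again $2J$.

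\section{Scheme}
\label{sec:scheme}

In this section $J$ is a large integer. In the basis of real spherical harmonics, $D(g)$ is then an orthogonal matrix and $A_j=iJ_j$ is real and antisymmetric. Following the idea of Ref.~\cite{Miyazaki}, we take both the probe and the measurement real. We draw them at random to remove all ambiguities.

We use concentration of measure~\cite{Ledoux}: a $\Lambda$-Lipschitz function of a uniformly random unit vector in $\mathbb R^d$, or of a Haar-random matrix in SO($d$), deviates from its mean by more than $\Lambda s$ with probability at most $Ce^{-\gamma ds^2}$. Put
\begin{equation}
\eta=\sqrt{(\ln d)/d} .
\end{equation}
With probability $1-O(1/d)$, polynomially many such functions are all within $O(\Lambda\eta)$ of their means. Since $\|D(g)-D(h)\|\le J\Delta(g,h)$, the estimates that we obtain in this way on a net of mesh $d^{-2}$ extend to all rotations.

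\subsection{Probe}

Let $T_1,\dots,T_5$ be the real symmetric quadrupole operators, normalized by $\Tr T_aT_b=d\,\delta_{ab}$. By Schur's lemma $\sum_aT_a^2=5$, so their norms are bounded. A random unit vector $v$ typically satisfies
\begin{equation}
v\cdot T_av=O(\eta),\qquad T_av\cdot T_bv=\delta_{ab}+O(\eta),\qquad
v\cdot D(g)v=\chi(g)/d+O(\eta)\quad\text{for all }g .
\end{equation}
For $w=v+\sum_bs_bT_bv$, the map $s_a\mapsto s_a-\frac12w\cdot T_aw$ equals $O(\eta)$ at $s=0$ and has derivative $O(\eta+|s|)$. It is therefore a contraction of a ball of radius $O(\eta)$. At its fixed point, the state $\psi=w/|w|$ has no quadrupole, and it has no dipole because it is real. So $\psi$ is an exact King:
\begin{equation}
\psi\cdot A_j\psi=0,\qquad A_i\psi\cdot A_j\psi=\lambda^2\delta_{ij},\qquad \lambda^2=J(J+1)/3 .
\end{equation}

Moreover, $\psi\cdot D(g)\psi=\chi(g)/d+O(\eta)$. For $\omega\ge2\pi/d$ one has $|\chi|/d\le\pi/(d\omega)\le1/2$. For smaller $\omega$, $\chi/d$ is the mean of $\cos m\omega$ over $|m|\le J$ and lies between $0$ and $1-2\lambda^2\omega^2/\pi^2$. Hence, for any fixed $\gamma_0>0$ and large $J$,
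\begin{equation}
1-(\psi_g\cdot\psi_h)^2\ge\gamma_1\qquad\text{if }\Delta(g,h)\ge\gamma_0/J,
\label{eq:overlap}
\end{equation}
where $\gamma_1>0$ depends only on $\gamma_0$.

\subsection{Measurement}

We measure in the basis $e_1,\dots,e_d$ formed by the rows of an independent Haar-random matrix in SO($d$), so $p_k(g)=(e_k\cdot\psi_g)^2$. The basis is drawn once and used for all shots.

Consider sums $\sum_kH(e_k\cdot v_1,\dots,e_k\cdot v_r)$, where $v_1,\dots,v_r$ are unit vectors and $r\le4$. Suppose that $H$ is homogeneous of degree two and $|H(z)-H(z')|\le\Lambda(|z|+|z'|)|z-z'|$. By Cauchy-Schwarz, such a sum is $O(\Lambda)$-Lipschitz in the matrix and in the $v_i$. By homogeneity, its mean is $\EE H(\xi\cdot v_1,\dots,\xi\cdot v_r)$, with $\xi$ a standard Gaussian vector. We use this twice.

First take $H(a,a')=|a^2-a'^2|$. The vectors $\psi_g\pm\psi_h$ are orthogonal, so the Gaussian mean factorizes, and for all $g,h$
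\begin{equation}
\|p(g)-p(h)\|_1=\frac4\pi\sqrt{1-(\psi_g\cdot\psi_h)^2}+O(\eta).
\label{eq:far}
\end{equation}

Next, for a reference rotation $g_0$, define $a_k\in\mathbb R$ and $\mathbf b_k\in\mathbb R^3$ by
\begin{equation}
a_k=e_k\cdot D(g_0)\psi,\qquad (\mathbf b_k)_j=e_k\cdot D(g_0)A_j\psi/\lambda .
\end{equation}
The four vectors involved are orthonormal, so $\sum_k\mathbf b_k\mathbf b_k^\top=\openone$. Take $H(a,\mathbf b)=|\mathbf b|\,(2|\mathbf b|-|a|/\delta)_+$, where $(\cdot)_+$ is the positive part. This function has $\Lambda\lesssim1/\delta$ and Gaussian mean $O(\delta)$, and it is at least $|\mathbf b|^2$ when $|a|\le\delta|\mathbf b|$. Applying concentration for dyadic values of $\delta$, we find for all $g_0$
\begin{equation}
\sum_{k:\,|a_k|\le\delta|\mathbf b_k|}|\mathbf b_k|^2\lesssim\delta+\eta/\delta\lesssim\delta
\qquad(\sqrt\eta\le\delta\le1).
\label{eq:dark}
\end{equation}
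Thus the nearly dark outputs never hold much of the information. We fix a probe and a basis obeying~\eqref{eq:overlap}, \eqref{eq:far}, and~\eqref{eq:dark}.

\subsection{Data processing}

We begin with an estimator that works near $g_0$. Write $D(g)=D(g_0)e^{\bm\theta\cdot\mathbf A}$ with $|\bm\theta|=\Delta(g_0,g)$, so that $\nabla p_k=2\lambda a_k\mathbf b_k$ at $\bm\theta=0$. Let $\delta\ge\sqrt\eta$ be smaller than a suitable constant, and call $k$ bright if $|a_k|>\delta|\mathbf b_k|$. By~\eqref{eq:dark}, $\bm\Gamma=\sum_{\mathrm{bright}}\mathbf b_k\mathbf b_k^\top=\openone+O(\delta)$. Assign to each outcome the vector
\begin{equation}
\mathbf y_k=\frac{\bm\Gamma^{-1}\mathbf b_k}{2\lambda a_k}\quad\text{if $k$ is bright},\qquad
\mathbf y_k=0\quad\text{otherwise}.
\end{equation}
Then $|\mathbf y_k|\lesssim1/(\delta J)$. At $\bm\theta=0$, the mean $\mathbf m(\bm\theta)=\sum_kp_k\mathbf y_k$ has Jacobian $\openone$, and the second moment is
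\begin{equation}
V=\frac{\Tr\bm\Gamma^{-1}}{4\lambda^2}=\frac{9\,[1+O(\delta)]}{4J(J+1)} .
\end{equation}
Since $\|\bm\theta\cdot\mathbf A\|=J|\bm\theta|$, we have for every $\bm\theta$
\begin{equation}
|\mathbf m(\bm\theta)-\mathbf m(0)-\bm\theta|\lesssim\frac{J|\bm\theta|^2}{\delta},\qquad
\Big(\sum_kp_k|\mathbf y_k|^2\Big)^{1/2}\le\sqrt V+\frac{C|\bm\theta|}{\delta}.
\label{eq:local}
\end{equation}
The first bound is Taylor's theorem. The second is the triangle inequality for the vector $\mathrm{diag}(|\mathbf y_k|)\,\psi_g$.

Take $\delta$ constant for a moment. For $J|\bm\theta|$ below some constant $\gamma_0$, Eq.~\eqref{eq:local} gives $|\bm\theta|/2\le|\mathbf m(\bm\theta)-\mathbf m(0)|\lesssim\|p(g)-p(g_0)\|_1/J$. Larger deviations are covered by~\eqref{eq:overlap} and~\eqref{eq:far}. Therefore
\begin{equation}
\min\{1,J\Delta(g,h)\}\lesssim\|p(g)-p(h)\|_1\le2J\Delta(g,h)\qquad\text{for all }g,h .
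\label{eq:sep}
\end{equation}
In particular, the output statistics determine the rotation uniquely.

We obtain $g_0$ from $n$ preliminary shots by a tournament of tests, as in the work of Le Cam and Birg\'e~\cite{Birge}. Take a maximal $s$-separated net of rotations, with $s=1/(J\sqrt n)$. For each pair $h,h'$ of net points, consider the set of outcomes with $p_k(h)>p_k(h')$. The winner is the point that predicts the observed frequency of this set more closely, with ties broken arbitrarily. Let $r(h)$ be the largest distance from $h$ to a point that beats it, or zero if there is none, and let $g_0$ minimize $r$.

Let $h_*$ be a net point within $s$ of the true rotation $g$. If $g_0\ne h_*$, one of them beats the other, so $\Delta(g_0,h_*)\le r(h_*)$. By~\eqref{eq:sep}, the predictions of $h_*$ are within $n^{-1/2}$ of the true probabilities. If $\Delta=\Delta(h,h_*)\ge Cs$ and $n\ge C$, the predictions of $h$ and $h_*$ in their test differ by at least $\gamma\min\{1,J\Delta\}\ge4n^{-1/2}$. For $h$ to win, the frequency must miss its mean by a quarter of that difference. By Hoeffding's inequality, this has probability at most $2\exp(-\gamma\min\{n,\Delta^2/s^2\})$. The net has $O(j^3)$ points within $js$ of $h_*$ and $O(s^{-3})$ points in all, so
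\begin{equation}
\EE_g\,\Delta(g_0,g)^4\lesssim s^4+s^4\sum_{j\ge1}j^7e^{-\gamma j^2}+s^{-3}e^{-\gamma n}\lesssim\frac1{J^4n^2}
\qquad(n\ge C_0\ln J),
\label{eq:coarse}
\end{equation}
for a suitable constant $C_0$.

From the remaining $\nu-n$ shots we form the sample mean $\overline{\mathbf y}$ and set $\widehat{\bm\theta}=\overline{\mathbf y}-\mathbf m(0)$. The final estimate is defined by $D(\widehat g)=D(g_0)e^{\widehat{\bm\theta}\cdot\mathbf A}$. The two stages occur only in the data analysis, and the apparatus never changes.

\section{Results}
\label{sec:res}

\subsection{Logarithmically many shots}

\emph{There is an absolute constant $C$ such that, for every integer $J\ge C$, the King and the basis of Sec.~\ref{sec:scheme} achieve, for every $\nu\ge C\ln J$,}
\begin{equation}
\risk\le\sup_g\EE_g\,\Delta(\widehat g,g)^2\le\frac{9}{4\nu J(J+1)}
\left\{1+C\left[\nu^{-1/5}+\frac{\ln J}{\nu}+\Big(\frac{\ln J}{J}\Big)^{1/4}\right]\right\}.
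\label{eq:main}
\end{equation}

The exponential map of the rotation group does not increase distances, so $\Delta(\widehat g,g)\le|\widehat{\bm\theta}-\bm\theta|$. Given $g_0$, Eq.~\eqref{eq:local} bounds the bias and the variance of $\widehat{\bm\theta}$. Averaging over $g_0$ with~\eqref{eq:coarse} yields
\begin{equation}
\EE_g|\widehat{\bm\theta}-\bm\theta|^2\le\frac{V}{\nu-n}\Big(1+\frac{C}{\delta\sqrt n}\Big)^2+\frac{C}{J^2\delta^2n^2}.
\end{equation}
Choose $n=\lceil\nu^{4/5}+C_0\ln J\rceil$ and $\delta=\max\{\nu^{-1/5},\sqrt\eta\}$. Then $n\le\nu/2$, and both $1/(\delta\sqrt n)$ and $\nu/(\delta n)^2$ are at most $\nu^{-1/5}$. This proves~\eqref{eq:main}.

By~\eqref{eq:vT}, the leading term cannot be improved by another probe state, by feedback, or by a joint measurement of all $\nu$ copies.

\subsection{A bounded number of shots}

\emph{Suppose that each of $\nu$ independent shots has its own spin-$J$ probe, possibly mixed or entangled with its own ancilla, and its own POVM, all chosen in advance. For every $\epsilon>0$ there is $\gamma_{\nu,\epsilon}>0$ such that, for all $J\ge1/2$ and all estimators,}
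\begin{equation}
\risk\ge\gamma_{\nu,\epsilon}\,J^{-1-\epsilon}.
\label{eq:nogo}
\end{equation}
The exponent $1$ is sharp. Two coherent states along orthogonal axes, each measured with the coherent-state POVM, already give $\risk=O(1/J)$.

Purifying the probes and refining the POVMs to rank one can only help. Each outcome then has probability, or probability density, $|F(g)|^2$, where $F$ is a linear combination of matrix elements of $D$. Such an $F$ is a spherical harmonic of degree $2J$ on $S^3$. We show that it cannot concentrate on a set that is sparse at the shot-noise scale.

The tool is Theorem~1.2 of Carbery, Iliopoulou, and Wang~\cite{CIW}, which rests on refined decoupling~\cite{GIOW}. For $F\in L^2(S^3)$ and $y\in\mathbb R^4$, put $\widetilde F(y)=\int_{S^3}e^{iy\cdot x}F(x)\,dx$. The theorem states that, for all $\epsilon>0$, $R\ge1$, and weights $w\ge0$,
\begin{equation}
\int_{|y|\le R}|\widetilde F|^2w\le C_\epsilon R^\epsilon\,\sup_T\Big(\int_Tw^{5/2}\Big)^{2/5}\int_{S^3}|F|^2,
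\label{eq:CIW}
\end{equation}
where $T$ runs over tubes of length $R$ and radius $R^{1/2}$.

Divide $S^3$ into the Voronoi cells of a maximal $d^{-1/2}$-separated set. There are $O(d^{3/2})$ cells, each of volume $\asymp d^{-3/2}$. Let $E$ be the set where $|F|^2$ exceeds $K$ times its average over the cell. It fills at most a fraction $1/K$ of each cell. Take $R=3d$, and let $w$ be the indicator of $\{y:\ 2d\le|y|\le3d,\ y/|y|\in E\}$.

The part of a tube inside this shell is covered by $O(\sqrt d)$ balls of radius $\sqrt d$. Each ball projects radially into $O(1)$ cells, so it carries weight $O(d^2/K)$. Hence $\int_Tw^{5/2}\lesssim d^{5/2}/K$. On the other side of~\eqref{eq:CIW}, Bochner's formula~\cite{SteinWeiss} gives $|\widetilde F(y)|=2|y|^{-1}|\mathsf J_d(|y|)\,F(y/|y|)|$, with $\mathsf J_d$ the Bessel function. Debye's asymptotic formula gives $\int_{2d}^{3d}\mathsf J_d(r)^2\,r\,dr\asymp d$. Thus~\eqref{eq:CIW} becomes
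\begin{equation}
\int_E|F|^2\le C_\epsilon'\,d^\epsilon K^{-2/5}\int|F|^2 .
\label{eq:sparse}
\end{equation}

Now draw $g$ uniformly and set $K=(4\nu C_\epsilon'd^\epsilon)^{5/2}$. Call a shot exceptional if $g$ lies in the set $E$ of its outcome. Summing~\eqref{eq:sparse} over outcomes and shots, the probability that some shot is exceptional is at most $1/4$. When none is, the joint likelihood of the data $k$ is at most $K^\nu\overline p_\Omega(k)$. Here $\Omega$ is the cell containing $g$, and $\overline p_\Omega$, the product of the cell-averaged likelihoods, is a probability distribution. It follows that
\begin{equation}
\Pr[\Delta(\widehat g,g)\le s]\le\frac14+K^\nu\sum_\Omega\sum_k\overline p_\Omega(k)\,\mathrm{vol}\{g:\Delta(\widehat g(k),g)\le s\}
\le\frac14+CK^\nu d^{3/2}s^3 .
\end{equation}
This is at most $1/2$ for $s=\gamma K^{-\nu/3}d^{-1/2}$. Then $\risk\gtrsim s^2$, which is proportional to $d^{-1-5\nu\epsilon/3}$. As $\epsilon$ is arbitrary, Eq.~\eqref{eq:nogo} follows.

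\subsection{Four copies measured jointly}

\emph{For every $J\ge1/2$, every pure state $\psi\in\mathcal H_J$, and every measurement on at most four copies,}
\begin{equation}
\risk\gtrsim J^{-7/4}.
\label{eq:four}
\end{equation}
Copies can be discarded, so we take $\nu=4$ and bound $\int c|\nabla\Phi|^2$ from both sides.

Write $\Phi=\varphi^4$, with $\varphi=\braket{\psi|D|\psi}$. From $\nabla^2\varphi=-J(J+1)\varphi$ we get
\begin{equation}
\nabla^2|\varphi|^8\le56|\varphi|^6|\nabla\varphi|^2-8J(J+1)|\varphi|^8
=\tfrac72|\nabla\Phi|^2-8J(J+1)|\varphi|^8 .
\end{equation}
Integrating against $c$ and using $\nabla^2c\ge-2c$ gives $\frac72\int c|\nabla\Phi|^2\ge[8J(J+1)-2]\int c|\varphi|^8$. By Schur orthogonality, $\int|\varphi|^2=1/d$ and $\int\chi_1|\varphi|^2=|\langle\mathbf J\rangle|^2/[dJ(J+1)]\le1/d$. Hence $\int c|\varphi|^2\ge2/d$, and H\"older's inequality gives $\int c|\varphi|^8\gtrsim d^{-4}$. Therefore
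\begin{equation}
\int c|\nabla\Phi|^2\gtrsim d^{-2}.
\label{eq:below}
\end{equation}

For the upper bound we need an uncertainty relation. Let $u$ be a vector-valued function, and let $u_L$ be the block row formed by the Fourier coefficients of its components. We claim that
\begin{equation}
\|u_L\|^2\lesssim d_L^{-1/2}\int c|u|^2 .
\label{eq:unc}
\end{equation}
Indeed, a matrix element of $u_L$ between unit vectors is at most $\int|u|\sqrt q$ in modulus, where $q=\Tr(\sigma D^L\tau D^{L\dagger})$ for some density matrices $\sigma,\tau$. By Cauchy-Schwarz, it suffices to show that $\int q/c\lesssim d_L^{-1/2}$. On functions of $\omega$ the Haar measure is $c\,d\omega/2\pi$, so $\int D^\ell/c=\openone/(2d_\ell)$ for integer $\ell$. Splitting $\sigma$ and $\tau$ into multipoles of rank $\ell$, we find
\begin{equation}
\int\frac qc\le\sum_\ell\frac{\|\sigma^{(\ell)}\|_2\,\|\tau^{(\ell)}\|_2}{2d_\ell}.
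\end{equation}
Orthonormal tensor operators obey $\sum_mT_{\ell m}^\dagger T_{\ell m}=d_\ell/d_L$, so $\|\sigma^{(\ell)}\|_2^2\le d_\ell/d_L$. Also $\sum_\ell\|\sigma^{(\ell)}\|_2^2\le1$, and both bounds hold for $\tau$. Using the first for $\ell<\sqrt{d_L}$ and the second for the other terms proves~\eqref{eq:unc}.

Define $(u\star v)(h)=\int\braket{u(g)|v(gh)}dg$, so that $(u\star v)_L=v_Lu_L^\dagger$ and, by~\eqref{eq:cov}, $\Phi=f\star f$. Apply the quaternion product to $h=g^{-1}(gh)$. For $j=1,2,3$, it expresses $x_j\Phi$ as a sum of four terms $\pm(x_af)\star(x_bf)$ with $a\ne b$. In each term one factor has a nonzero index, and hence squared norm at most $\risk/4$. We apply~\eqref{eq:unc} to the other factor. As $x_j\Phi$ contains only spins $L\le4J+\frac12$,
\begin{equation}
\int|\nabla(x_j\Phi)|^2=\sum_Ld_L\,L(L+1)\,\|(x_j\Phi)_L\|_2^2\lesssim d^{3/2}\risk^2 .
\end{equation}
Integration by parts and $\nabla^2x_j=-\frac34x_j$ show that the left-hand side equals $\int x_j^2(|\nabla\Phi|^2+\frac34|\Phi|^2)$. Summing over $j$ gives $\int c|\nabla\Phi|^2\lesssim d^{3/2}\risk^2$. Comparison with~\eqref{eq:below} proves~\eqref{eq:four}.

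\subsection{Five copies measured jointly}

\emph{For every $J\ge1/2$, the square-root measurement on five copies of a known, Haar-random state $\psi\in\mathcal H_J$ has}
\begin{equation}
\EE_\psi\,\risk\lesssim J^{-2}.
\label{eq:five}
\end{equation}
In particular, most probes give Heisenberg scaling.

We first recall the measurement~\cite{Holevo,Chiribella05}. Decompose $\Psi=\bigoplus_L\sum_a\sqrt{d_L\phi_{La}}\ket{La}\ket{a'}$, where the Schmidt vectors $\ket{a'}$ lie in the multiplicity space of spin $L$. The $\phi_{La}$ are the nonzero eigenvalues of $\Phi_L\ge0$. The orbit of $\bigoplus_L\sqrt{d_L}\sum_a\ket{La}\ket{a'}$ is a POVM on the span of the orbit of $\Psi$. Its error amplitude is the scalar function $f$ with $f_L=\sqrt{\Phi_L}$, and $\risk=\mathcal E(f)$, where $\mathcal E(F)\equiv\int c|F|^2$.

This expression is homogeneous of degree ten in $\psi$. We may therefore take $\psi$ complex Gaussian with $\EE\ket\psi\!\bra\psi=\openone/d$, because $\EE|\psi|^{10}\ge1$. We will expand $\Phi$ around its mean, build a trial amplitude $y$ from the two leading terms, and show that $\mathcal E(y)$ and $\int|f-y|^2$ both have mean $O(d^{-2})$.

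\emph{Multiplicities.} From now on $5J-L$ is an integer and $t=5J-L+2$. Define
\begin{equation}
\mu_L=d^{-3}\rho\Big(\frac{d_L}{2d}\Big),\qquad
\rho(u)=\frac1{12u}\sum_{j=0}^2(-1)^j\binom5j\Big(\frac52-j-u\Big)_+^3 .
\end{equation}
The function $\rho$ equals $5/8-u^2/2$ on $[0,\frac12]$, is positive on $[\frac12,\frac32]$, and equals $(\frac52-u)_+^3/12u$ beyond. Hence $\sqrt\rho$ is Lipschitz, $\mu_L\asymp t^3/d^6$ for $t\ge1$, and $\mu_L=0$ otherwise. In sums containing $1/\mu_L$ we keep only $t\ge1$, as all other Fourier coefficients involved vanish.

Let $N^{(r)}_L$ be the multiplicity of spin $L$ in $\mathcal H_J^{\otimes r}$, and $N_L^{\mathrm{sym}}$ its multiplicity in the symmetric part of $\mathcal H_J^{\otimes5}$. Then $N_L^{(5)}$ and $N_L^{\mathrm{sym}}$ are the coefficients of $z^{t-2}$ in
\begin{equation}
\frac{(1-z^d)^5}{(1-z)^4}\qquad\text{and}\qquad\frac{\prod_{i=0}^4(1-z^{d+i})}{\prod_{i=2}^5(1-z^i)},
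\end{equation}
the latter by the Cayley-Sylvester formula. The reciprocals of the denominators have $z^s$-coefficients $s^3/6+O(s^2+1)$ and $s^3/720+O(s^2+1)$, because poles other than $z=1$ have order at most two. Expanding the numerators gives
\begin{equation}
N_L^{(5)}=d^5d_L\mu_L+O(t^2),\qquad 120\,N_L^{\mathrm{sym}}=d^5d_L\mu_L+O(t^2).
\label{eq:mult}
\end{equation}
Since $d_L+2t=5d$, we have $d_Lt\gtrsim d$, and so $N_L^{(5)}\lesssim d^5d_L\mu_L$.

Counting intermediate spins gives $N_M^{(r)}\le d_M$ for $r\le3$, and $N_M^{(4)}\le\min\{d\,d_M,(4J-M+1)^2\}$ for $M\le4J$. Using the first entry for $M\le2J$ and the second otherwise, we get $N_M^{(4)}/d_M\le t^2/d$ whenever $M\ge L-J$.

\emph{Fluctuations.} The projector $\Pi_L=\int\overline{D^L(g)}\otimes U_g\,dg$ has rank $N_L^{(5)}$ and commutes with the symmetrizer $P$ of the five copies. We have $\Phi_L^\top=\braket{\Psi|P\Pi_L|\Psi}$. Wick's theorem gives $\Phi=\sum_{k=0}^5\Phi^{(k)}$, with
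\begin{equation}
\Phi_L^{(k)\top}=\binom5k^2\frac{(5-k)!}{d^{5-k}}\;{:}\braket{\psi^{\otimes k}|\Tr_{5-k}(P\Pi_L)|\psi^{\otimes k}}{:}\,,\qquad
\EE\|\Phi_L^{(k)}\|_2^2\lesssim d^{-10}\|\Tr_{5-k}(P\Pi_L)\|_2^2 .
\label{eq:wick}
\end{equation}
Here $\Tr_r$ traces out $r$ copies and the colons remove self-contractions. Since $0\le\Tr_r(P\Pi_L)\le\Tr_r\Pi_L$, dropping $P$ can only increase the last norm. The operator $\Tr_r\Pi_L=\int\chi^r\,\overline{D^L}\otimes D^{\otimes(5-r)}$ has trace $N_L^{(5)}$ and equals $N_M^{(r)}/d_M$ on the component of total spin $M$. Its squared norm is at most its trace times its largest eigenvalue. Writing $Z=\Phi^{(1)}$, we obtain
\begin{equation}
\|\Phi_L^{(0)}-\mu_L\|\lesssim\frac{t^2}{d^5d_L},\qquad
\EE\|Z_L\|_2^2\lesssim\frac{d_L\mu_Lt^2}{d^6},\qquad
\EE\|\Phi_L^{(k)}\|_2^2\lesssim\frac{d_L\mu_L}{d^5}\quad(k\ge2).
\label{eq:moments}
\end{equation}
The first bound follows from~\eqref{eq:mult} and $\Phi_L^{(0)}=120N_L^{\mathrm{sym}}/(d^5d_L)$.

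The linear term $Z$ needs two more estimates. Expanding $P$ in permutations, with $X=\ket\psi\!\bra\psi-\openone/d$, gives
\begin{equation}
Z(g)=5d^{-4}\sum_{\pi\in S_5}w_\pi(g)\Tr[XD(g^{n_\pi})].
\end{equation}
Here $n_\pi$ is the length of the cycle through the untraced copy, and $w_\pi=\prod_i\chi(g^{n_i})$ runs over the other cycles, so $\sum_in_i\le4$. We have $|\chi|\le d$, $c\chi^2\le4$, $\int\chi^2=1$, $\int\chi^4=d$, and, by Weyl's integration formula, $\int\chi(g^n)^2dg\le2d$. A product $w_\pi$ with more than two factors contains $\chi(g)^2$. It follows that $c|w_\pi|\le4d^2$ and $\int|w_\pi|\le2d$ in all cases. In an eigenbasis of $D(g)$, the trace $\Tr[XD(g^{n})]$ is a sum of $d$ independent centered variables of size $1/d$, so its fourth moment is $O(d^{-2})$. As $\|Z_L\|\le\int|Z|$, we conclude that
\begin{equation}
\EE\,\mathcal E(Z)\lesssim d^{-6},\qquad \EE\|Z_L\|^4\lesssim d^{-14}.
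\label{eq:Z}
\end{equation}

For large $L$ we use instead
\begin{equation}
\EE\Tr Z_L^4\le\frac9d\big(\EE\|Z_L\|_2^2\big)^2\qquad(L\ge2J).
\label{eq:Z4}
\end{equation}
To prove it, write $Z_L^\top=\sum_{ij}(\overline\psi_i\psi_j-\delta_{ij}/d)B_{ij}$ as in~\eqref{eq:wick}. The block matrix $B=(B_{ij})$ is Hermitian, and $\EE\|Z_L\|_2^2=\|B\|_2^2/d^2$. Wick's theorem gives
\begin{equation}
\EE\Tr Z_L^4=d^{-4}\sum_\pi\sum_{i_1,\dots,i_4}\Tr\big(B_{i_1i_{\pi(1)}}B_{i_2i_{\pi(2)}}B_{i_3i_{\pi(3)}}B_{i_4i_{\pi(4)}}\big),
\end{equation}
where $\pi$ runs over the nine derangements of four objects. Split each trace into its first two and last two factors, and apply Cauchy-Schwarz over the shared indices. If a half has exactly one internal contraction, its squared norm is $\Tr B^4$ or $\Tr\widetilde B^4$, where $\widetilde B=(B_{ji})$. Otherwise it is $\Tr(\sum_{ij}B_{ij}B_{ji})^2$, which equals $\|B\|_2^4/d_L$ by Schur's lemma. Both $B$ and $\widetilde B$ commute with a product of representations of spins $L$ and $J$. Their eigenvalues therefore have multiplicity at least $2(L-J)+1\ge d$. All three quantities are thus at most $\|B\|_2^4/d$, which proves~\eqref{eq:Z4}.

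\emph{Trial amplitude.} Suppose that each $F_L$ is Hermitian, with eigenvalues $z_{La}$ and eigenvectors $\ket{La}$. Set
\begin{equation}
W_{La,L'b}=d_Ld_{L'}\int\chi_1\braket{La|D^L|La}\,\overline{\braket{L'b|D^{L'}|L'b}} .
\end{equation}
These weights are nonnegative, since the integral is a sum of diagonal elements of a projector. They are symmetric, and $\sum_{L'b}W_{La,L'b}=3d_L$ by Fourier inversion at the identity. As $c=3-\chi_1$,
\begin{equation}
\mathcal E(F)=\frac12\sum_{La,L'b}W_{La,L'b}\,(z_{La}-z_{L'b})^2 .
\label{eq:dirichlet}
\end{equation}
For scalar coefficients $F_L=z_L\openone$, this reduces to $\sum_Ld_Ld_{L+1}(z_L-z_{L+1})^2$.

Let $\kappa(z)$ be the point of $[-\frac12,\frac12]$ nearest to $z$, and define $y$ by
\begin{equation}
y_L=G(\mu_L,Z_L),\qquad
G(\mu,z)=\sqrt\mu\,\Big[1+\kappa\Big(\frac{z}{\max\{\mu,d^{-4}\}}\Big)\Big]^{1/2}.
\end{equation}
The function $G$ is $2$-Lipschitz in $\sqrt\mu$ and $d^2$-Lipschitz in $z$. We apply~\eqref{eq:dirichlet} in the eigenbases of the $Z_L$. With $|\sqrt{\mu_L}-\sqrt{\mu_{L+1}}|\lesssim d^{-5/2}$ and~\eqref{eq:Z}, this gives
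\begin{equation}
\EE\,\mathcal E(y)\le8\sum_Ld_Ld_{L+1}\big(\sqrt{\mu_L}-\sqrt{\mu_{L+1}}\big)^2+2d^4\,\EE\,\mathcal E(Z)\lesssim d^{-2}.
\label{eq:trial}
\end{equation}

\emph{Comparison.} If $A\ge0$ and $A'\ge b>0$, matrix elements between the two eigenbases show that $\|A-A'\|_2\le\|A^2-A'^2\|_2/b$. Since $y_L\ge\sqrt{\mu_L/2}$,
\begin{equation}
\int|f-y|^2\le2\sum_L\frac{d_L}{\mu_L}\Big\|(\Phi_L^{(0)}-\mu_L)+\sum_{k\ge2}\Phi_L^{(k)}+Y_L\Big\|_2^2,\qquad
Y_L=Z_L+\mu_L-y_L^2 .
\end{equation}
By~\eqref{eq:moments}, the first term contributes $O(\sum_Lt/d^4)=O(d^{-2})$. The terms with $k\ge2$ contribute $O(\sum_Ld_L^2/d^5)=O(d^{-2})$ on average.

It remains to treat $Y_L$. If $\mu_L<d^{-4}$, then $t^3\lesssim d^2$ and $\|Y_L\|_2\le\|Z_L\|_2$. By~\eqref{eq:moments}, these $L$ contribute $O(\sum t^2/d^4)=O(d^{-2})$. For all other $L$, the inequality $|z-\kappa(z)|\le z^2$ gives $\|Y_L\|_2^2\le\mu_L^{-2}\Tr Z_L^4$. Now
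\begin{equation}
\frac{d_L}{\mu_L^3}\,\EE\Tr Z_L^4\lesssim
\begin{cases}
t/d^4, & L\ge2J,\quad\text{by~\eqref{eq:Z4} and~\eqref{eq:moments}},\\
d^{-3}, & L<2J,\quad\text{by~\eqref{eq:Z} and }\mu_L\asymp d^{-3}.
\end{cases}
\end{equation}
Both sum to $O(d^{-2})$, so $\EE\int|f-y|^2\lesssim d^{-2}$. Finally, $c\le4$ implies $\mathcal E(f)\le2\mathcal E(y)+8\int|f-y|^2$. Together with~\eqref{eq:trial}, this proves~\eqref{eq:five}.

\section{Concluding remarks}
\label{sec:concl}

The ultimate precision for a rotation can be reached over the whole group with a static measurement. The probe should be a King without symmetry, and the coherent-state projections should be replaced by sorting into a generic real basis. For spatial modes this is a single unitary transformation, of the kind that a multiplane light converter implements. The price is a number of shots that grows with $J$, and logarithmic growth suffices for Heisenberg scaling. A joint measurement removes this price. It needs exactly five copies, one more than the four maximally entangled pairs of Ref.~\cite{CCY}.

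Our analysis assumes noiseless operation. The constants are not optimized, so Eq.~\eqref{eq:main} makes no numerical prediction for $J=2$ or $3$. We leave open whether the order $\ln J$ is necessary, whether Eq.~\eqref{eq:main} holds for half-integer spins, and what the exact exponent is for four copies.

\end{document}
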